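\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\var}{\varepsilon}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[A short proof of stability for the Boltzmann equation]
{A short proof of weighted $L^1$ stability for the spatially homogeneous
Boltzmann equation without cutoff}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the stability theorem of Desvillettes
and Mouhot for the spatially homogeneous Boltzmann equation with a moderate
angular singularity. An elementary inequality for a single collision shows that
the terms which seem to lose moments compensate each other. No coercivity
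estimate, entropy bound or balance between small and large angles is then
needed. One computation treats hard and soft potentials, mollified or not, in
every dimension and for every weight of order $q\ge2$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{The Boltzmann equation}

Let $N\ge2$. We are concerned with the dependence on the initial datum of the
nonnegative solutions of
\begin{equation}\label{boltz}
\partial_t f=Q(f,f),\qquad t\in[0,T],\quad v\in\R^N.
\end{equation}
The collision operator is taken as a symmetric bilinear map,
\[
Q(g,f)(v)=\frac12\int_{\R^N\times\Sph^{N-1}}B(|v-v_*|,\cos\theta)\,
\big(g'_*f'+g'f'_*-g_*f-gf_*\big)\,dv_*\,d\sigma .
\]
Here $f,f_*,f',f'_*$ stand for the values of $f$ at $v$, $v_*$ and
\[
v'=\frac{v+v_*}2+\frac{|v-v_*|}2\,\sigma,\qquad
v'_*=\frac{v+v_*}2-\frac{|v-v_*|}2\,\sigma,
\]
and $\theta\in[0,\pi]$ is the angle between $\sigma$ and $v-v_*$. These
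formulas give
\begin{equation}\label{coll}
\begin{gathered}
|v'|^2+|v'_*|^2=|v|^2+|v_*|^2,\\
|v'-v|=|v'_*-v_*|=|v-v_*|\sin(\theta/2).
\end{gathered}
\end{equation}

\subsection{Assumptions on the collision kernel}

We work under the hypotheses of \cite[Theorem~1.1]{DM} and keep their labels.
\begin{itemize}
\item[{\bf H1.}] $B=\Phi(|v-v_*|)\,b(\cos\theta)$ with $\Phi,b\ge0$.
\smallskip
\item[{\bf H2.}] $b(\cos\theta)$ is locally integrable on $(0,\pi]$ and is
equivalent to $C_b\,\theta^{-(N-1)-\nu}$ as $\theta\to0$, where $C_b>0$ and
$\nu<1$.
\smallskip
\item[{\bf H3.}] For some $C_\Phi>0$, the function $\Phi$ is of one of two
types.

\noindent{\em Mollified potentials:} $z\mapsto\Phi(|z|)$ is smooth and
positive, the derivatives of $\Phi$ of every order $\ge1$ are bounded, and
$\Phi(r)\sim C_\Phi r^\gamma$ at infinity, with $0<\gamma\le1$ ({\bf H3-1}) or
$-N<\gamma\le0$ ({\bf H3-2}).

\noindent{\em Power laws:} $\Phi(r)=C_\Phi r^\gamma$, with $0<\gamma\le1$
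({\bf H3-3}) or $-N<\gamma\le0$ ({\bf H3-4}).
\end{itemize}
The only consequence of {\bf H2} that we use is
\[
m(b):=\int_{\Sph^{N-1}}\theta\,b(\cos\theta)\,d\sigma<+\infty .
\]

\subsection{Goals, existing results and difficulties}

When $b$ is integrable, stability in weighted $L^1$ spaces goes back to Arkeryd
\cite{Ark} and Di Blasio \cite{DiB}; see also \cite{MW}. One multiplies the
equation for $f-g$ by $\sgn(f-g)\,(1+|v|^2)$, and the conservation of energy
removes the highest moment of $f-g$. Desvillettes and Mouhot \cite{DM} obtained
weighted $L^1$ stability without cutoff, for solutions bounded in a weighted
$W^{1,1}$ space. Our goal is a simpler proof of this theorem. Other approaches
to uniqueness rely on Wasserstein distances \cite{Fo,FG,FM}, possibly combined
with smoothing estimates \cite{HJ}, or on negative Sobolev norms \cite{DGJ}.
They reach rougher data, but they estimate other distances between the
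solutions.

There are two difficulties. The first is that the sign function has no
smoothness with which to compensate the angular singularity. We follow the idea
of \cite{DM}, which is to transfer a finite difference from the sign to $f+g$
by the change of variables of the cancellation lemma of \cite{ADVW}. This is
Lemma~\ref{lem:sign}, which we prove from scratch.

The second is that, for $\gamma>0$, the resulting terms involve the moment of
order $q+\gamma$ of $|f-g|$, while only the moment of order $q$ is being
estimated. In \cite{DM} the kernel is cut at an angle $\var$. Large angles
produce a negative multiple of the higher moment, through a coercive Povzner
inequality and a lower bound on the collision frequency drawn from the entropy.
Three terms coming from small angles are then absorbed by a suitable choice of
$\var$. Non mollified soft potentials are handled by a second computation.

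Our observation is that this mechanism can be dispensed with. If the increments
of the weight for the two particles are kept together, the higher moment never
appears, {\em even though one of the increments is taken in absolute value}.
This is Lemma~\ref{lem:weight}. It extends the cancellation used in the cutoff
theory, and its proof needs only the convexity that underlies Povzner's
inequalities \cite{Pov}. The whole estimate then consists of two terms, each
bounded directly, for all the kernels at once.

\subsection{Notation}

We write $\jp{x}=(1+|x|^2)^{1/2}$, $\sgn0=0$, and
\[
\|h\|_{L^1_k}=\int_{\R^N}|h|\,\jp v^k\,dv,\qquad
\|h\|_{W^{1,1}_k}=\|h\|_{L^1_k}+\sum_{i=1}^N\|\partial_ih\|_{L^1_k}.
\]
We fix $q\ge2$ and set $w(v)=\jp v^q$ and $\kappa=\max\{1+\gamma,0\}\le2$. Let
$X$ be the space defined by the norm
\[
\|h\|_X=\|h\|_{W^{1,1}_{q+\kappa}}+
\begin{cases}
0&\text{under {\bf H3-1}, {\bf H3-2}, {\bf H3-3}},\\
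\|h\|_{L^{p_1}}&\text{under {\bf H3-4}, }\gamma\ge-1,\\
\|h\|_{L^{p_1}}+\|\nabla h\|_{L^{p_2}}&\text{under {\bf H3-4}, }\gamma<-1,
\end{cases}
\]
where $p_1>N/(N+\gamma)$ and $p_2>N/(N+\gamma+1)$ are arbitrary fixed
exponents. The letter $C$ denotes constants depending only on
$N,q,\Phi,p_1,p_2$. In particular they do not depend on $b$.

Solutions of \eqref{boltz} are understood in the usual weak sense: for
$\varphi\in C_c^\infty(\R^N)$ and $t\in[0,T]$,
\begin{equation}\label{weak}
\int_v\big(f(t)-f_0\big)\varphi
=\frac12\int_0^t\!\int_{v,v_*,\sigma}B\,ff_*\,
(\varphi'+\varphi'_*-\varphi-\varphi_*).
\end{equation}

\subsection{Statement of the result}

\begin{theorem}\label{theo:stab}
Assume {\bf H1}, {\bf H2} and any one of {\bf H3-1}--{\bf H3-4}, and let
$q\ge2$. If $f$ and $g$ are nonnegative solutions of \eqref{boltz} which are
bounded in $X$ on $[0,T]$, then for all $t\in[0,T]$,
\[
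\|f(t)-g(t)\|_{L^1_q}\le\|f_0-g_0\|_{L^1_q}\,
\exp\Big(C\,m(b)\int_0^t\|f(t_1)+g(t_1)\|_X\,dt_1\Big).
\]
In particular
$\|f(t)-g(t)\|_{L^1_q}\le\|f_0-g_0\|_{L^1_q}\,e^{C_st}$ with
\[
C_s=C\,m(b)\Big(\sup_{[0,T]}\|f\|_X+\sup_{[0,T]}\|g\|_X\Big).
\]
\end{theorem}

\begin{remark}
The last assertion is \cite[Theorem~1.1]{DM} in all its cases, with the same
weights and exponents. The factor $C\,m(b)$ involves neither the entropy nor a
lower bound on the mass. The endpoint $q=2$, where Povzner inequalities have no
negative term, needs no separate argument. We do not revisit the other results
of \cite{DM}, on the propagation of smoothness and the Cauchy problem, and on
the range $1\le\nu<2$.
\end{remark}

\subsection{Plan of the paper}

Section~\ref{sec:proof} contains the proof. Subsection~\ref{ss:kin} records the
properties of $\Phi$ that we need, and is the only place where the cases of
{\bf H3} are distinguished. The main estimate is in Subsection~\ref{ss:main}.
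In Subsection~\ref{ss:end} we check that it applies to weak solutions.

\section{Proof of the stability estimate}\label{sec:proof}

Changing $\sigma$ into $-\sigma$ exchanges $v'$ and $v'_*$. We may therefore
replace $b(\cos\theta)$ by
$[b(\cos\theta)+b(-\cos\theta)]\,{\bf 1}_{\theta\le\pi/2}$, which leaves $Q$
unchanged and does not increase $m(b)$. From now on $\theta\le\pi/2$.

\subsection{Bounds on the kinetic part}\label{ss:kin}

Set $K(r)=1+(1+r)\Phi(r)$. For $2\le k\le q$ and $v\in\R^N$ we have, with
$r=|v-v_*|$,
\begin{equation}\label{conv}
\int_{\R^N}\Big(K(r)\,|h(v_*)|+r\Phi(r)\,|\nabla h(v_*)|\Big)\jp{v_*}^k\,dv_*
\le C\,\|h\|_X\,\jp v^k .
\end{equation}
Indeed, where $r\ge1$ both kernels are at most
$Cr^\kappa\le C\jp v^k\jp{v_*}^\kappa$. Where $r\le1$ we have
$\jp{v_*}\le2\jp v$, and both kernels are bounded except under {\bf H3-4}. In
that case they are at most $Cr^\gamma$ and $Cr^{\gamma+1}$, and we apply
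H\"older's inequality. On the unit ball $|z|^\gamma$ belongs to $L^{p_1'}$,
while $|z|^{\gamma+1}$ is bounded if $\gamma\ge-1$ and belongs to $L^{p_2'}$
otherwise.

Next, for $0\le\tau\le1$, $\lambda=\jp\tau$ and $r>0$,
\begin{equation}\label{dil}
\Phi(\lambda r)\le C\,\Phi(r),\qquad
|\lambda^N\Phi(\lambda r)-\Phi(r)|\le C\,\tau\,K(r).
\end{equation}
Since $0\le\lambda-1\le\tau^2$, this is clear for power laws. A mollified
$\Phi$ is comparable to $\jp r^\gamma$, which gives the first bound. It is also
Lipschitz, so that
\[
|\Phi(\lambda r)-\Phi(r)|\le C\min\{\tau^2r,\Phi(r)\}
\le C\tau\sqrt{r\Phi(r)}\le C\tau K(r),
\]
and the second bound follows.

\subsection{The main estimate}\label{ss:main}

In this subsection $b$ is any nonnegative integrable function supported in
$\theta\le\pi/2$. Its integral enters no estimate: integrability serves only,
together with \eqref{conv} and $w'+w'_*\le C(w+w_*)$, to make the integrals
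below converge absolutely. We prove that for $S,D\in X$ with $S\ge0$,
\begin{equation}\label{main}
\int_{\R^N}Q(S,D)\,\sgn(D)\,w\,dv\le C\,m(b)\,\|S\|_X\,\|D\|_{L^1_q}.
\end{equation}

The standard symmetries of collisions give, for $|\varphi|\le w$,
\begin{equation}\label{dual}
2\int_vQ(S,D)\,\varphi
=\int_{v,v_*,\sigma}B\,D\,S_*\,(\varphi'-\varphi+\varphi'_*-\varphi_*).
\end{equation}
Take $\varphi=sw$ with $s=\sgn D$. Then
$D(\varphi'-\varphi)\le|D|\,(w'-w)$ and
\begin{equation}\label{leib}
\varphi'_*-\varphi_*=s'_*\,(w'_*-w_*)+w_*\,(s'_*-s_*).
\end{equation}
Hence the right-hand side of \eqref{dual} is at most $I_1+I_2$, where
\begin{align*}
I_1&=\int_{v,v_*,\sigma}B\,|D|\,S_*\,\big(w'-w+|w'_*-w_*|\big),\\
I_2&=\int_vD\int_{v_*,\sigma}B\,S_*w_*\,(s'_*-s_*).
\end{align*}

We begin with $I_1$. For fixed $v_*$ and $\theta>0$, each of the two increments
of $w$ grows like $|v|^q$. The next lemma gains one power of $|v|$ on their
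sum.

\begin{lemma}\label{lem:weight}
For every collision with $\theta\le\pi/2$,
\[
w'-w+|w'_*-w_*|\le4q\,\theta\,|v-v_*|\,|v_*|\,
\big(1+|v|^2+|v_*|^2\big)^{q/2-1}.
\]
\end{lemma}

\begin{proof}
Suppose first that $|v_*|\le|v'_*|\le|v|$. The left-hand side is then
$w'+w'_*-w-w_*$. By \eqref{coll}, the numbers $|v'|^2$ and $|v'_*|^2$ lie in
the interval $[\,|v_*|^2,|v|^2\,]$ and have the same sum as its endpoints.
Since $x\mapsto(1+x)^{q/2}$ is convex, the left-hand side is nonpositive.

In all other cases $|v'_*|\le6|v_*|$. Indeed, either $|v'_*|<|v_*|$, or
$|v'_*|>|v|$, and then
\[
|v'_*|\le|v_*|+\frac{|v-v_*|}{\sqrt2}\le|v_*|+\frac{|v'_*|+|v_*|}{\sqrt2},
\]
so that $|v'_*|\le(3+2\sqrt2)|v_*|$. The energy exchanged in the collision thus
satisfies
\[
\delta:=\big||v'|^2-|v|^2\big|=\big||v'_*|^2-|v_*|^2\big|
\le7|v_*|\,|v'_*-v_*|\le\tfrac72\,\theta\,|v-v_*|\,|v_*|.
\]
By the mean value theorem, $|w'-w|$ and $|w'_*-w_*|$ are both at most
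$\frac q2\,\delta\,(1+|v|^2+|v_*|^2)^{q/2-1}$.
\end{proof}

Lemma~\ref{lem:weight}, followed by \eqref{conv} with $k=2$ and $k=q$, gives
\begin{align*}
I_1&\le C\,m(b)\int_{v,v_*}|D|\,S_*\,K(|v-v_*|)\,
\big(\jp v^{q-2}\jp{v_*}^2+\jp{v_*}^q\big)\\
&\le C\,m(b)\,\|S\|_X\,\|D\|_{L^1_q}.
\end{align*}
The same bound for $I_2$, and hence \eqref{main}, follows from the next lemma
with $h=S$.

\begin{lemma}\label{lem:sign}
Let $h\in X$ and let $s$ be a Borel function with $|s|\le1$. For every
$v\in\R^N$,
\[
\Big|\int_{v_*,\sigma}B\,h_*w_*\,(s'_*-s_*)\Big|\le C\,m(b)\,\|h\|_X\,w(v).
\]
\end{lemma}

\begin{proof}
Put $z=v_*-v$, $F(z)=(hw)(v+z)$ and $\psi(z)=s(v+z)$. Write
$\sigma=-\cos\theta\,z/|z|-\sin\theta\,n$, where $n$ is a unit vector
orthogonal to $z$. Then $d\sigma=|\Sph^{N-2}|\sin^{N-2}\theta\,d\theta\,dn$,
where $dn$ is the uniform probability on such vectors (there are two of them if
$N=2$). Fix $\theta$ and set
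\[
\tau=\tan(\theta/2)\le\min\{1,\theta\},\qquad\lambda=\jp\tau,\qquad
z_u=z+u\,|z|\,n .
\]
We have $|z_u|=\jp u|z|$ and $v'_*=v+\lambda^{-2}z_\tau$. It is enough to show
that
\[
J:=\int_{z,n}\Phi(|z|)\,F(z)\,\big[\psi(\lambda^{-2}z_\tau)-\psi(z)\big]
\]
satisfies $|J|\le C\,\tau\,\|h\|_X\,w(v)$.

The vectors $z$ and $z_\tau/\lambda$ have the same length and make the angle
$\theta/2$. The orthogonal group acts transitively on such pairs of a given
length, so they carry a unique invariant probability measure. By uniqueness,
this measure is unchanged when the two vectors are swapped. Swapping them, and
then replacing $z$ by $\lambda z$, we obtain
\begin{equation}\label{swap}
\int_{z,n}G(z,\lambda^{-2}z_\tau)
=\int_{z,n}G(\lambda^{-1}z_\tau,\lambda^{-1}z)
=\lambda^N\int_{z,n}G(z_\tau,z)
\end{equation}
whenever the first integrand is nonnegative or integrable. This holds with any
$u\in[0,1]$ in place of $\tau$. In particular, for $H\ge0$,
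\begin{equation}\label{push}
\int_{z,n}H(z_u)=\jp u^{-N}\int_zH(z)\le\int_zH(z).
\end{equation}

Applying \eqref{swap} to the first term of $J$, we find
\[
J=\int_{z,n}\psi(z)\,
\big[\lambda^N\Phi(\lambda|z|)\,F(z_\tau)-\Phi(|z|)\,F(z)\big].
\]
For almost every $(z,n)$,
\[
F(z_\tau)=F(z)+\int_0^\tau|z|\,n\cdot\nabla F(z_u)\,du .
\]
This is clear for smooth $F$, and it extends to $F\in W^{1,1}$ by density,
since by \eqref{push} each term converges locally in $L^1(dn\,dz)$. As
$|z|\le|z_u|\le\lambda|z|$ for $0\le u\le\tau$, the bounds \eqref{dil} show
that the modulus of the last bracket is at most
\[
C\,\tau\,K(|z|)\,|F(z)|+C\int_0^\tau|z_u|\,\Phi(|z_u|)\,|\nabla F(z_u)|\,du .
\]
We integrate and use \eqref{push}, then $|\nabla w|\le qw$ and \eqref{conv}
with $k=q$:
\[
|J|\le C\,\tau\int_z\Big(K(|z|)\,|F(z)|+|z|\,\Phi(|z|)\,|\nabla F(z)|\Big)
\le C\,\tau\,\|h\|_X\,w(v).\qedhere
\]
\end{proof}

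\subsection{End of the proof of Theorem~\ref{theo:stab}}\label{ss:end}

Let $D=f-g$ and $S=f+g$. Formally $\partial_tD=Q(S,D)$, and the theorem follows
from \eqref{main} and Gronwall's lemma. It remains to justify this for weak
solutions and singular $b$.

For integrable $b$ and $h\in X$, we have
\begin{equation}\label{bil}
\|Q(h,h)\|_{L^1_q}\le C\,m(b)\,\|h\|_X^2
\end{equation}
(compare \cite[Proposition~3.1]{Tr} for hard potentials). Indeed, take
$\varphi=sw$ with $s=\sgn Q(h,h)$. By \eqref{dual} and the symmetry between $v$
and $v_*$, the left-hand side equals $\int B\,hh_*(\varphi'_*-\varphi_*)$,
which we split by \eqref{leib}. The second part is bounded by
Lemma~\ref{lem:sign}. The first is bounded by \eqref{conv}, because
$|w'_*-w_*|\le C\theta\,|v-v_*|\,(w+w_*)$.

Now let $b$ be as in the theorem, and let $Q_\var$ be the operator with angular
part $b\,{\bf 1}_{\theta\ge\var}$. Since $m(b\,{\bf 1}_{\theta<\var})\to0$,
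estimate \eqref{bil} applied to $b\,{\bf 1}_{\var'\le\theta<\var}$ shows that
$Q_\var(f,f)$ converges in $L^1_q$ as $\var\to0$, uniformly on $[0,T]$. The
integral in \eqref{weak} converges absolutely by \eqref{conv}, its last factor
being $O(\theta|v-v_*|)$. By dominated convergence, \eqref{weak} therefore says
that $f(t)=f_0+\int_0^t\lim_{\var\to0}Q_\var(f,f)$ in $L^1_q$. The same is true
for $g$, so
\[
D(t)=D(0)+\int_0^tR(t_1)\,dt_1,\qquad
R=\lim_{\var\to0}Q_\var(S,D)\in L^\infty([0,T];L^1_q).
\]
Thus $D$ has a representative which is absolutely continuous in $t$ for almost
every $v$, and $\partial_t|D|=R\,\sgn D$ almost everywhere. We multiply by $w$,
integrate, and let $\var\to0$ in \eqref{main} written for $Q_\var$. This gives
\[
\|D(t)\|_{L^1_q}\le\|D(0)\|_{L^1_q}
+C\,m(b)\int_0^t\|S(t_1)\|_X\,\|D(t_1)\|_{L^1_q}\,dt_1,
\]
and Gronwall's lemma proves Theorem~\ref{theo:stab}.\qed

\end{document}
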